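\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{On the shrinking target property of nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurzweil proved in 1955 that a toral rotation has the monotone shrinking target property exactly when it is badly approximable. We extend his theorem to nilsystems. An ergodic nilsystem of dimension $D$ has this property for almost all pairs of a point and a centre if and only if its frequency vector $\alpha$ satisfies $\inf_{\xi\neq0}|\xi|^{D}\|\xi\cdot\alpha\|>0$. For $2$-step nilsystems and for unipotent affine maps of tori, the same condition characterizes the property at every centre. In contrast with rotations, almost every translation of a non-toral nilmanifold has the property at every centre, with the expected asymptotic number of hits.
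\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a $k$-step nilpotent Lie group and $\Gamma\le G$ a discrete co-compact subgroup. An element $a\in G$ acts on the \emph{nilmanifold} $X=G/\Gamma$ by $T(g\Gamma)=ag\Gamma$ and preserves the Haar probability measure $\mu$. The triple $(X,\mu,T)$ is a \emph{$k$-step nilsystem}. We assume throughout that $X$ is connected, put $D=\dim X$, and fix a Riemannian distance $\dist$ on $X$. A small ball $B(y,r)$ then has measure comparable to $r^D$.

Given radii $r_1,r_2,\dots$, consider the number of hits
\[
S_N(x,y)=\#\{1\le n\le N: T^nx\in B(y,r_n)\}.
\]
If $\sum r_n^D<\infty$, then $S_N(x,y)$ is bounded for almost every $x$, by the Borel--Cantelli lemma. The shrinking target problem asks for a converse.

\begin{defn}\label{def:mstp}
Call $(r_n)$ \emph{admissible} if it is non-increasing, tends to $0$, and $\sum r_n^D=\infty$. We say that $T$ has
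\begin{itemize}
\item the \emph{monotone shrinking target property} (MSTP) if, for every admissible $(r_n)$ and every $y\in X$, we have $S_N(x,y)\to\infty$ for $\mu$-a.e.\ $x$;
\item the \emph{MSTP for almost all pairs} if, for every admissible $(r_n)$, we have $S_N(x,y)\to\infty$ for $(\mu\times\mu)$-a.e.\ $(x,y)$;
\item the \emph{strong MSTP} if, for every admissible $(r_n)$ and every $y\in X$,
\[
\lim_{N\to\infty}\frac{S_N(x,y)}{\sum_{n\le N}\mu(B(y,r_n))}=1\qquad\text{for $\mu$-a.e.\ }x.
\]
\end{itemize}
\end{defn}

The first two properties do not depend on the choice of Riemannian distance, and they coincide for rotations of a torus, where all centres are equivalent. Write $\|\cdot\|$ for the distance to the nearest integer or integer vector, and let
\[
\DC(\tau)=\Bigl\{\alpha\in\T^d:\ \inf_{\xi\in\Z^d\setminus\{0\}}|\xi|^{\tau}\,\|\xi\cdot\alpha\|>0\Bigr\}.
\]
This set is empty for $\tau<d$ and has full measure for $\tau>d$. For $\tau=d$ it is the null set of badly approximable vectors. The problem for $1$-step nilsystems has a classical solution.

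\begin{thm}[Kurzweil \cite{Kurzweil}; see also \cite{Fayad}]\label{thm:kurzweil}
The rotation of $\T^d$ by $\alpha$ has the MSTP if and only if $\alpha\in\DC(d)$.
\end{thm}

Later work has gone in two directions. Kurzweil's theorem has been refined for rotations \cite{Tseng}, \cite{FuchsKim} and extended to interval exchanges \cite{Chaika}, which are piecewise isometries. On the other hand, quantitative mixing gives shrinking target theorems for hyperbolic systems \cite{ChernovKleinbock} and for flows on quotients of semisimple groups \cite{KleinbockMargulis}, \cite{Kelmer}, \cite{KelmerYu}. Mixing alone is not enough \cite{Fayad}, \cite{GRS}. The surveys \cite{Athreya} and \cite{DolgopyatFayad} describe both directions.

Nilsystems of step at least $2$ fall under neither heading. They are not weakly mixing, and they stretch small balls by unbounded factors. Our aim is to find the analogue of Theorem~\ref{thm:kurzweil} for these systems. The Kronecker factor of an ergodic nilsystem on a connected nilmanifold is the rotation of a torus $\T^d$, $d\le D$, by a vector $\alpha$. We call $\alpha$ the \emph{frequency vector} of the system. The answer depends only on $\alpha$ and $D$.

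\begin{thm}\label{main}
Let $(X,\mu,T)$ be an ergodic nilsystem of dimension $D$ with frequency vector $\alpha$. Then $T$ has the MSTP for almost all pairs if and only if $\alpha\in\DC(D)$.
\end{thm}

For a prescribed centre we prove the following. Here $G^0$ is the identity component of $G$. The case of abelian $G^0$ covers all ergodic unipotent affine maps of tori.

\begin{thm}\label{every}
Let $(X,\mu,T)$ be an ergodic $k$-step nilsystem of dimension $D$ with frequency vector $\alpha$.
\begin{enumerate}[(i)]
\item Suppose that $k\le2$ or that $G^0$ is abelian. Then $T$ has the MSTP if and only if $\alpha\in\DC(D)$. It has the strong MSTP if $\alpha\in\DC(\tau)$ for some $\tau<D$.
\item For arbitrary $G$, the map $T$ has the strong MSTP if $\alpha\in\DC(\tau)$ for some $\tau<D-1$.
\end{enumerate}
\end{thm}

For $D=d$ these criteria are Kurzweil's. To our knowledge they are new whenever $D>d$. The simplest such case is the skew-shift $(x_1,x_2)\mapsto(x_1+\alpha,x_2+x_1)$ of $\T^2$, which has the MSTP exactly when $\inf_{q\ge1}q^2\|q\alpha\|>0$.

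The proofs rest on the commutator identity \eqref{eq:commutator}. Parry \cite{Parry} used it to produce Lebesgue spectrum, and Ackelsberg, Richter and Shalom \cite{ARS} carried his argument over to general ergodic nilsystems. We apply it at small scales, on each level of the lower central series in turn.

\begin{rem}\label{rem:gap}
Theorem~\ref{main} is a complete characterization, but Theorem~\ref{every} leaves one case undecided. If $k\ge3$, $G^0$ is not abelian, and $\alpha$ lies in $\DC(D)$ but in no $\DC(\tau)$ with $\tau<D-1$, then in general we obtain the MSTP only for almost all pairs. See Question~\ref{question}.
\end{rem}

The rotations with the MSTP form a null set. Our results show that tori are the only nilmanifolds for which this happens.

\begin{thm}\label{typical}
Let $(X,\mu,T)$ be an ergodic nilsystem that is not a rotation. If $\alpha\in\DC(\tau)$ for all $\tau>d$, and in particular if $\alpha$ has algebraic coordinates, then $T$ has the strong MSTP. If $G$ is connected, simply connected and non-abelian, then translation by $a$ has the strong MSTP for Haar-almost every $a\in G$.
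\end{thm}

\begin{proof}
We have $D>d$. If $D\ge d+2$, apply Theorem~\ref{every}(ii) with $\tau=d+\frac12$. If $D=d+1$, then in the presentation of Remark~\ref{rem:normal} the commutator subgroup of $G$ is one-dimensional. The system is then $2$-step, and Theorem~\ref{every}(i) applies with the same $\tau$. Ergodicity makes $1,\alpha_1,\dots,\alpha_d$ rationally independent, so algebraic vectors satisfy the hypothesis by Schmidt's theorem \cite{Schmidt}. Finally, for connected $G$ the map $a\mapsto\alpha$ is a surjective homomorphism $G\to\T^d$, and $T$ is ergodic as soon as the rotation by $\alpha$ is \cite{AGH}.
\end{proof}

\subsection*{Notation}
We put $e(t)=e^{2\pi it}$. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on the nilsystem and on fixed auxiliary data, such as exponents and cutoff functions. They never depend on times, radii or points of $X$. A \emph{dyadic} number is one of $1,2,4,\dots$.

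\section{Background on nilsystems}\label{sec:background}

This section recalls the structure of a nilsystem as a tower of torus extensions and introduces the linear maps that govern its shearing. From now on $(X,\mu,T)$ is ergodic. We write $[g,h]=ghg^{-1}h^{-1}$, $G_1=G$ and $G_{j+1}=[G,G_j]$.

\begin{rem}\label{rem:normal}
Since $X$ is connected, $a=a_0\gamma_0$ with $a_0\in G^0$ and $\gamma_0\in\Gamma$. Conjugation by $\gamma_0$ lifts to the universal cover of $G^0$, and the same system is a nilsystem for the resulting semidirect product with $\Z$. We may therefore assume that $G^0$ is simply connected and that $G=\langle G^0,\gamma_0\rangle=\langle G^0,a\rangle$. This change does not increase the step, and it keeps $G^0$ abelian if it was so.
\end{rem}

Put $H_1=G^0$ and $H_j=G_j$ for $j\ge2$. The next facts are standard.

\begin{prop}[{see \cite[Chapters 10 and 11]{HostKra}, \cite{Leibman}, \cite[Section 2]{ARS}}]\label{prop:tower}
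Each $H_j$ is a closed connected normal subgroup of $G$ in which $\Gamma\cap H_j$ is co-compact. Hence $V_j=H_j/H_{j+1}$ can be identified with $\R^{d_j}$ so that $\Gamma\cap H_j$ maps onto $\Z^{d_j}$. The torus $K_j=V_j/\Z^{d_j}$ acts smoothly and freely on $X_j=G/H_{j+1}\Gamma$. This action commutes with that of $G$, and its quotient is $X_{j-1}$. The system $X_1=\T^{d_1}$ is the Kronecker factor.
\end{prop}

Thus $X_k=X$, $d_1=d$ and $d_1+\dots+d_k=D$. The factor map $\pi\colon X\to\T^d$ satisfies $\pi(Tx)=\pi(x)+\alpha$, where $\alpha$ is represented by the image of $a_0$ in $V_1=\R^d$.

A right-invariant Riemannian metric on $G^0$ induces a distance $\dist_j$ on each $X_j$, which we also evaluate on points of $X$. The torus $K_j$ acts on $X_j$ by isometries, and
\begin{equation}\label{eq:metrics}
\dist_j(x,x')=\min_{z\in K_{j+1}}\dist_{j+1}(z\cdot x,x'),\qquad
\dist_{j+1}(z\cdot x,x)\asymp\|z\|.
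\end{equation}
The second relation holds because the action is smooth and free and $X_{j+1}$ is compact. Also $\dist_k\asymp\dist$.

Taking commutators defines a continuous biadditive map $G/G_2\times V_j\to V_{j+1}$. Let
\[
A_j\colon V_j\to V_{j+1}\qquad(1\le j<k)
\]
be the linear map induced by $b\mapsto[a,b]$. If $b\in H_j$ has image $v\in V_j$, then $a^nb=[a^n,b]\,ba^n$ gives
\begin{equation}\label{eq:commutator}
T^n(bx)=(nA_jv)\cdot b\,T^nx\qquad\text{in }X_{j+1}.
\end{equation}
The maps $A_j$ need not be surjective. We measure how well their images fill the tori $K_{j+1}$ as follows.

\begin{defn}
The nilsystem has \emph{shear exponent} $\theta>0$ if $|A_j^{\top}\chi|\gg|\chi|^{-\theta}$ for all $1\le j<k$ and all $\chi\in\Z^{d_{j+1}}\setminus\{0\}$.
\end{defn}

Any number larger than a shear exponent is again a shear exponent.

\begin{lem}\label{lem:exponent}
If $\alpha\in\DC(\tau)$, then the nilsystem has shear exponent $\tau$. If $G^0$ is abelian, then it has every positive shear exponent.
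\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_d\in\Gamma\cap G^0$ lift the standard basis of $\Z^d$, and fix $j$. For $0\le i\le d$, let $C_i\colon V_j\to V_{j+1}$ be induced by $b\mapsto[\gamma_i,b]$. The $C_i$ are integer matrices, and
\[
A_j=C_0+\alpha_1C_1+\dots+\alpha_dC_d .
\]
We have $H_{j+1}=[G,H_j]$; for $j=1$ this uses that $G/G^0$ is cyclic. Since $G/G_2$ is generated by $V_1$ and $\gamma_0$, the images of the $C_i$ span $V_{j+1}$. So for an integer vector $\chi\ne0$, some $C_i^\top\chi$ is non-zero. Some coordinate of $A_j^\top\chi$ therefore equals $l+\xi\cdot\alpha$, with $(l,\xi)\in\Z^{1+d}\setminus\{0\}$ and $|\xi|\ll|\chi|$. Its absolute value is at least $1$ if $\xi=0$, and is $\gg|\chi|^{-\tau}$ otherwise.

If $G^0$ is abelian, then $C_1=\dots=C_d=0$, so $A_j^\top\chi$ is a non-zero integer vector.
\end{proof}

Finally, put
\[
s=\sum_{j=1}^{k-1}\rank A_j .
\]
If $D>d$ and the system has a shear exponent, then $d_2\ge1$ and $A_1\neq0$, so that $s\ge1$.

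\section{Estimates for close returns}\label{sec:returns}

We now bound the measure of the set of points that $T^n$ moves by at most $r$. We use the usual band-limited majorants: in each dimension, $\Phi$ denotes a non-negative Schwartz function whose Fourier transform is supported in the open unit ball, and which is at least $1$ on a ball about $0$ of any prescribed fixed radius. The first lemma deals with the Kronecker factor.

\begin{lem}\label{lem:torus}
Let $\alpha\in\DC(D)$ and $C>0$. For $M\ge1$ and $r>0$,
\[
\#\{n\in\Z:|n|\le2M,\ \|n\alpha\|\le Cr\}\ll M\bigl(r+M^{-1/D}\bigr)^d .
\]
\end{lem}

\begin{proof}
Suppose that $\|\xi\cdot\alpha\|\ge c|\xi|^{-D}$ for $\xi\ne0$, and put $u=r+(cM)^{-1/D}$. By Poisson summation, the number in question is at most
\[
\sum_{n\in\Z}\sum_{m\in\Z^d}\Phi\Bigl(\frac nM\Bigr)\Phi\Bigl(\frac{n\alpha+m}{u}\Bigr)
=Mu^d\sum_{\xi\in\Z^d}\sum_{l\in\Z}\widehat\Phi(u\xi)\,\widehat\Phi\bigl(M(l-\xi\cdot\alpha)\bigr).
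\]
If $0<|\xi|<1/u$, then $\|\xi\cdot\alpha\|\ge cu^D\ge1/M$. So only the term $(\xi,l)=(0,0)$ survives.
\end{proof}

The second lemma deals with a single torus extension.

\begin{lem}\label{lem:shear}
Let $A\colon\R^p\to\R^q$ be a linear map of rank $h$ such that $|A^\top\chi|\gg|\chi|^{-\theta}$ for $\chi\in\Z^q\setminus\{0\}$, and let $C>0$. Let $r,\rho\in(0,1]$, and let $v$ be uniformly distributed in the ball $|v|\le\rho$ of $\R^p$. Then for all $n\ge1$ and $z\in\T^q$,
\[
\Prob\bigl(\|nAv+z\|\le Cr\bigr)\ll\Bigl(r+\frac r{n\rho}\Bigr)^{h}\Bigl(r+\min\{1,(n\rho)^{-1/\theta}\}\Bigr)^{q-h}.
\]
\end{lem}

\begin{proof}
Up to a constant factor, the probability is at most
\[
\rho^{-p}\int_{\R^p}\Phi\Bigl(\frac v\rho\Bigr)\sum_{m\in\Z^q}\Phi\Bigl(\frac{nAv+z+m}r\Bigr)dv
=r^q\sum_{\chi\in\Z^q}\widehat\Phi(r\chi)\,\widehat\Phi(-n\rho A^\top\chi)\,e(\chi\cdot z).
\]
This is $\ll r^q\,\#\Xi$, where $\eta=1/(n\rho)$ and
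\[
\Xi=\{\chi\in\Z^q:|\chi|\le1/r,\ |A^\top\chi|\le\eta\}.
\]
The set $\Xi$ lies within distance $O(\eta)$ of the subspace $\ker A^\top$, which has dimension $q-h$. If $\eta\ge1$, this gives $\#\Xi\ll\eta^hr^{h-q}$.

If $\eta<1$, put $\delta=\eta^{-1/\theta}>1$. Applying the hypothesis to differences, we see that distinct points of $\Xi$ are at distance $\gg\delta$ from each other. They are therefore the centres of disjoint balls of radius $\asymp\delta$, all contained in a set of volume $\ll\delta^h(\delta+1/r)^{q-h}$. Hence $\#\Xi\ll(1+\eta^{1/\theta}/r)^{q-h}$. In both cases the stated bound follows.
\end{proof}

The key estimate says that the bounds for the successive extensions can be multiplied.

\begin{prop}\label{prop:returns}
Suppose that the nilsystem has shear exponent $\theta$. There is $C>0$ such that for all $y\in X$, $n\ge1$ and $r,\rho\in(0,1]$, the set
\[
\{x\in B(y,\rho):\dist(T^nx,x)\le r\}
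\]
is empty unless $\|n\alpha\|\le Cr$, and its measure is
\[
\ll\rho^D\Bigl(r+\frac r{n\rho}\Bigr)^{s}\Bigl(r+\min\{1,(n\rho)^{-1/\theta}\}\Bigr)^{D-d-s}.
\]
\end{prop}

\begin{proof}
Choose $c_k$ with $\dist_k\le c_k\dist$. For constants $c_k\le c_{k-1}\le\dots\le c_1$, to be chosen in this order, let
\[
E_j=\{x\in X:\dist_j(x,y)\le c_j\rho,\ \dist_j(T^nx,x)\le c_kr\}.
\]
Our set is contained in $E_k$, and $E_k\subseteq E_1$. The set $E_1$ has measure $\ll\rho^d$ and is empty unless $\|n\alpha\|\ll r$. By Lemma~\ref{lem:shear}, it remains to prove that for $1\le j<k$ and some constant $C'$,
\begin{equation}\label{eq:step}
\mu(E_{j+1})\ll\rho^{d_{j+1}}\,\mu(E_j)\sup_{z\in K_{j+1}}\Prob\bigl(\|nA_jv+z\|\le C'r\bigr),
\end{equation}
where $v$ is uniformly distributed in the ball of radius $\rho$ in $V_j$.

We work in $X_{j+1}$. The set
\[
F=\{x:\dist_j(x,y)\le c_{j+1}\rho,\ \dist_{j+1}(T^nx,x)\le c_kr\}
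\]
is $K_{j+1}$-invariant and contains $E_{j+1}$. By \eqref{eq:metrics}, the set $E_{j+1}$ occupies a proportion $O(\rho^{d_{j+1}})$ of each $K_{j+1}$-orbit. Hence $\mu(E_{j+1})\ll\rho^{d_{j+1}}\mu(F)$.

Fix a linear lift of $V_j$ to the Lie algebra of $H_j$, and let $b_v\in H_j$ be the exponential of the lift of $v$. For $|v|\le\rho$, the map $x\mapsto b_vx$ moves points by $O(\rho)$ and has Lipschitz constant $O(1)$. It preserves $\mu$, so
\[
\mu(F)=\int\Prob(b_vx\in F)\,d\mu(x).
\]
On $X_j$, the element $b_v$ acts through $K_j$, hence as an isometry commuting with $T$. If $c_j$ is large enough, the integrand therefore vanishes outside $E_j$.

Let $x\in E_j$. By \eqref{eq:metrics} there is $z\in K_{j+1}$ with $\dist_{j+1}(T^nx,z\cdot x)\le c_kr$. Then \eqref{eq:commutator} gives
\[
\dist_{j+1}\bigl(T^n(b_vx),\,(nA_jv+z)\cdot b_vx\bigr)\ll r\qquad\text{for all }|v|\le\rho .
\]
If $b_vx\in F$, then $T^n(b_vx)$ is also within $c_kr$ of $b_vx$, and \eqref{eq:metrics} yields $\|nA_jv+z\|\ll r$. This proves \eqref{eq:step}.
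\end{proof}

We sum this estimate over $n$ in the two extreme cases $\rho=1$ and $\rho=r$.

\begin{prop}\label{prop:sums}
Let $\alpha\in\DC(D)$ and $0<r\le\frac12$.
\begin{enumerate}[(i)]
\item For all $L\ge1$,
\[
\sum_{n=1}^{L}\mu\{x\in X:\dist(T^nx,x)\le r\}\ll1+Lr^D .
\]
\item If $D>d$ and the nilsystem has shear exponent $D-1$, then for all $y\in X$,
\[
\sum_{1\le n\le r^{-D}}\mu\bigl(B(y,r)\cap T^{-n}B(y,r)\bigr)\ll r^D .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $D=d$, this follows from Lemma~\ref{lem:torus}, so assume $D>d$. By Lemma~\ref{lem:exponent}, the system has shear exponent $D$, and thus $s\ge1$. Cover $X$ by finitely many balls of radius $1$. By Proposition~\ref{prop:returns} and Lemma~\ref{lem:torus}, the terms with $M\le n<2M$ contribute
\[
\ll Mr^s\bigl(r+M^{-1/D}\bigr)^{D-s}\ll Mr^D+(Mr^D)^{s/D}.
\]
The sum over dyadic $M\le L$ is $\ll Lr^D+(Lr^D)^{s/D}\ll1+Lr^D$.

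(ii) A point of $B(y,r)\cap T^{-n}B(y,r)$ is moved at most $2r$ by $T^n$. Let $M\le r^{-D}$ be dyadic. By Proposition~\ref{prop:returns} with $\rho=r$ and Lemma~\ref{lem:torus}, the terms with $M\le n<2M$ contribute $\ll r^D\Delta(M)$, where
\[
\Delta(M)=M^{1-d/D}\bigl(r+M^{-1}\bigr)^s\Bigl(r+\min\{1,(Mr)^{-1/(D-1)}\}\Bigr)^{D-d-s}.
\]
If $M\le1/r$, then $\Delta(M)\ll M^{-d/D}$, because $s\ge1$. Otherwise $M=r^{-t}$ with $1<t\le D$, and $\Delta(M)\ll r^{\lambda(t)}$ with
\[
\lambda(t)=s+(D-d-s)\frac{t-1}{D-1}-\frac{(D-d)t}{D}.
\]
The function $\lambda$ is affine, with $\lambda(D)=0$ and $\lambda(1)=s-1+d/D>0$. Hence $r^{\lambda(t)}=(Mr^D)^{\lambda(1)/(D-1)}$. In both ranges, the sum over dyadic $M$ is dominated by a geometric series with bounded sum.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We use two elementary facts here and in the next section. First, let $(r_n)$ be non-increasing and $u_l\ge0$. Summation by parts shows that if $\sum_{l=0}^{L}u_l\ll1+Lr_m^D$ for all $L\geq 0$, then
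\begin{equation}\label{eq:abel}
\sum_{n=m}^Nr_n^D\,u_{n-m}\ll r_m^D\Bigl(1+\sum_{n=1}^Nr_n^D\Bigr).
\end{equation}
Second, let $F_N$ be a non-decreasing sequence of non-negative functions on a probability space. By the Paley--Zygmund inequality, $F_N\to\infty$ on a set of positive measure whenever
\begin{equation}\label{eq:PZ}
\int F_N\to\infty\qquad\text{and}\qquad\int F_N^2\ll\Bigl(\int F_N\Bigr)^2\ \text{ for large }N.
\end{equation}
Note also that replacing $r_n$ by $\min\{r_n,r_0\}$ changes only finitely many terms of an admissible sequence. So we may always assume that $r_1$ is as small as we wish.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\alpha\in\DC(D)$, and let $(r_n)$ be admissible. Put $\nu=\mu\times\mu$ and
\[
W_n=\{(x,y):\dist(T^nx,y)<r_n\},
\]
so that $\nu(W_n)\asymp r_n^D$. If $m\le n$ and $(x,y)\in W_m\cap W_n$, then $\dist(T^nx,T^mx)\le2r_m$. Integrating first in $y$, we obtain
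\[
\nu(W_m\cap W_n)\ll r_n^D\,\mu\{x:\dist(T^{n-m}x,x)\le2r_m\}.
\]
Proposition~\ref{prop:sums}(i) and \eqref{eq:abel} now show that $S_N=\sum_{n\le N}\one_{W_n}$ satisfies \eqref{eq:PZ}. So for every admissible sequence, $S_N\to\infty$ on a set of positive measure.

To obtain full measure, put $r_n'=r_n\bigl(\sum_{m\le n}r_m^D\bigr)^{-1/D}$. This sequence is admissible by the Abel--Dini theorem, and $r'_n/r_n\to0$. By what we have just proved, the set
\[
W=\Bigl\{(x,y):\liminf_{n\to\infty}\dist(T^nx,y)/r_n'<\infty\Bigr\}
\]
has positive measure. It is mapped into itself by $T\times\mathrm{id}$, since $(r'_n)$ is non-increasing, and by $T\times T$, since $T$ is Lipschitz. As $T$ is ergodic, the first invariance shows that $\one_W$ agrees almost everywhere with a function of $y$. The second shows that this function is constant. Hence $\nu(W)=1$, and clearly $S_N\to\infty$ on $W$.

Conversely, suppose that $\alpha\notin\DC(D)$. We use a version for linear forms of the block construction in \cite{Fayad}. By ergodicity, $\|\xi\cdot\alpha\|>0$ for $\xi\ne0$. So there are non-zero $\xi_1,\xi_2,\ldots\in\Z^d$ with
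\[
|\xi_{i+1}|\ge2|\xi_i|\qquad\text{and}\qquad|\xi_i|^D\|\xi_i\cdot\alpha\|\le2^{-i(D+1)}.
\]
Put $\rho_i=2^{-i}/|\xi_i|$, $N_i=\lceil\rho_i^{-D}\rceil$ and $N_0=0$. Define $r_n=\rho_i$ for $N_{i-1}<n\le N_i$. Since $N_i\ge2N_{i-1}$, each block contributes at least $\frac12$ to $\sum r_n^D$, and so $(r_n)$ is admissible.

Fix any $y\in X$. If $T^nx\in B(y,r_n)$ for some $n$ in the $i$-th block, then
\[
\|\xi_i\cdot(\pi(x)-\pi(y))\|\ll N_i\|\xi_i\cdot\alpha\|+|\xi_i|\rho_i\ll2^{-i}.
\]
The points $x$ with this property form a set of measure $O(2^{-i})$. By the Borel--Cantelli lemma, $S_N(x,y)$ is bounded for almost every $x$.
\end{proof}

\section{Targets with a prescribed centre}\label{sec:every}

Let $P$ be the conditional expectation onto the Kronecker factor. Proposition~\ref{prop:sums}(ii) controls correlations of small balls over short times. For long times we need a quantitative form of Parry's argument \cite{Parry} (compare \cite[Proposition 3.2]{ARS}).

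\begin{lem}\label{lem:decay}
Suppose that the nilsystem has shear exponent $\theta$, and let $\sigma>\theta+1$. Let $r\in(0,1]$, and let $f,g\in C^\infty(X)$ satisfy $\|f\|_{C^p},\|g\|_{C^p}\ll_pr^{-p}$ for all $p\ge0$. Then for $n\ge r^{-\sigma}$,
\[
\bigl|\ip{f\circ T^n}{g}-\ip{Pf\circ T^n}{Pg}\bigr|\ll r^Dn^{-2}.
\]
\end{lem}

\begin{proof}
The orthogonal complement of $L^2(X_1)$ in $L^2(X)$ is the orthogonal sum of the $G$-invariant spaces
\[
\{h\in L^2(X_{j+1}):h(z\cdot x)=e(\chi\cdot z)h(x)\text{ for all }z\in K_{j+1}\},
\]
where $1\le j<k$ and $\chi\in\Z^{d_{j+1}}\setminus\{0\}$. Fix $j$, and let $f_\chi,g_\chi$ be the projections of $f,g$ to this space. The projections commute with differentiation along the Lie algebra of $G^0$.

Let $I_\chi=\ip{f_\chi\circ T^n}{g_\chi}$. Choose a standard basis vector $v\in V_j$ with $|\chi\cdot A_jv|\gg|\chi|^{-\theta}$. Let $Y$ be a fixed lift of $v$ to the Lie algebra of $H_j$, and put $b_t=\exp(tY)$. The substitution $x\mapsto b_tx$ and \eqref{eq:commutator} give
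\[
e(-tn\,\chi\cdot A_jv)\,I_\chi=\int f_\chi(b_tT^nx)\,\overline{g_\chi(b_tx)}\,d\mu(x).
\]
Differentiating $m$ times at $t=0$, we find
\[
|I_\chi|\ll_m\bigl(|\chi|^\theta/n\bigr)^m\max_{0\le i\le m}\|Y^if_\chi\|_2\,\|Y^{m-i}g_\chi\|_2 .
\]
We have $\|Y^{m-i}g_\chi\|_2\ll_m r^{i-m}$. Differentiating $p$ more times along $H_{j+1}$ also gives $\|Y^if_\chi\|_2\ll_{m,p}r^{-i}(1+r|\chi|)^{-p}$. Taking $p>\theta m+D$ and using $r^{-1}\le n^{1/\sigma}$, we obtain
\[
\sum_{\chi\ne0}|I_\chi|\ll_mr^{-D}\bigl(nr^{\theta+1}\bigr)^{-m}\le r^D\,n^{2D/\sigma-m(1-(\theta+1)/\sigma)}.
\]
It remains to take $m$ large and to sum over $j$.
\end{proof}

\begin{prop}\label{prop:every}
Suppose that $D>d$ and that the nilsystem has a shear exponent $\theta<D-1$. If $\alpha\in\DC(D)$, then $T$ has the MSTP. If $\alpha\in\DC(\tau)$ for some $\tau<D$, then $T$ has the strong MSTP.
\end{prop}

\begin{proof}
Both hypotheses imply $\alpha\in\DC(D)$. Fix $\sigma\in(\theta+1,D)$, a point $y\in X$, and an admissible sequence $(r_n)$ with $r_1$ small. Let $\varphi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and zero on $[2,\infty)$. Put
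\[
\varphi_r(x)=\varphi\bigl(\dist(x,y)/r\bigr),\qquad f_n=\varphi_{r_n}.
\]
For $r\le r_1$ we have $\|\varphi_r\|_{C^p}\ll_pr^{-p}$ and $\int\varphi_r\,d\mu\asymp r^D$.

We first discard some times, so that radii of different sizes occur far apart. From each finite interval $\{n:2^{-i-1}<r_n\le2^{-i}\}$ delete the first $\lceil2^{\sigma(i+1)}\rceil$ elements, or all of them if there are fewer. Let $J$ be the set of remaining times. Since $\sigma<D$,
\begin{equation}\label{eq:deleted}
\sum_{n\notin J}r_n^D<\infty .
\end{equation}
Moreover, if $m\le n$, $n\in J$ and $n-m<r_n^{-\sigma}$, then $m$ and $n$ belong to the same interval, and so $r_m\le2r_n$. Define
\[
F_N=\sum_{n\in J,\ n\le N}f_n\circ T^n,\qquad \mathcal E_N=\int F_N\,d\mu .
\]
For large $N$ we have $\mathcal E_N\asymp\sum_{n\le N}r_n^D$, which tends to infinity.

We claim that
\begin{equation}\label{eq:variance}
\|F_N-PF_N\|_2^2\ll\mathcal E_N .
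\end{equation}
The left-hand side is the sum, over $m,n\in J\cap[1,N]$, of the real numbers
\[
c(m,n)=c(n,m)=\ip{f_n\circ T^{n-m}}{f_m}-\ip{Pf_n\circ T^{n-m}}{Pf_m}.
\]
Fix $n$ and let $m\le n$. If $n-m\ge r_n^{-\sigma}$, then Lemma~\ref{lem:decay} with $r=r_n$ gives $|c(m,n)|\ll r_n^D(n-m)^{-2}$. Otherwise $r_m\le2r_n$ and $n-m<r_n^{-\sigma}\le(4r_n)^{-D}$. In this case, since $Pf_m,Pf_n\ge0$,
\[
c(m,n)\le\mu\bigl(B(y,4r_n)\cap T^{-(n-m)}B(y,4r_n)\bigr).
\]
By Proposition~\ref{prop:sums}(ii), these upper bounds sum over $m\le n$ to $O(r_n^D)$. This proves \eqref{eq:variance}.

We turn to $PF_N$. The fibres of $\pi$ have dimension $D-d$. So $0\le Pf_n\ll r_n^{D-d}$, and $Pf_n(x)=0$ unless $\|\pi(x)-\pi(y)\|\ll r_n$. For $m\le n$ and a suitable constant $C$, it follows that
\[
\ip{Pf_n\circ T^{n-m}}{Pf_m}\ll r_n^D\,u_{n-m},\qquad\text{where }u_l=r_m^{D-d}\,\one_{\|l\alpha\|\le Cr_m}.
\]
For $L\ge1$, Lemma~\ref{lem:torus} gives
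\[
\sum_{l=0}^Lu_l\ll Lr_m^D+(Lr_m^D)^{1-d/D}\ll1+Lr_m^D .
\]
Hence $\|PF_N\|_2^2\ll\mathcal E_N^2$ for large $N$, by \eqref{eq:abel}. Together with \eqref{eq:variance}, this shows that $F_N$ satisfies \eqref{eq:PZ}. Taking $\varphi$ supported in $[0,1)$, we conclude that $\{x:S_N(x,y)\to\infty\}$ has positive measure. This set is mapped into itself by $T$, as $(r_n)$ is non-increasing, so it has full measure. Thus $T$ has the MSTP.

Now suppose that $\alpha\in\DC(\tau)$ with $\tau<D$, and let $\varphi$ be general again. We show that the Kronecker factor contributes a bounded error. Put
\[
\beta_\xi(r)=\int\varphi_r(x)\,e(-\xi\cdot\pi(x))\,d\mu(x).
\]
The function $r\,\partial_r\varphi_r$ vanishes outside $B(y,2r)$ and has $C^p$ norm $\ll_pr^{-p}$. Integration by parts therefore gives $|\beta_\xi'(r)|\ll r^{D-1}(1+r|\xi|)^{-D-1}$. So for $\xi\ne0$, the function $\beta_\xi$ has total variation $O(|\xi|^{-D})$ on $(0,r_1]$, and it tends to $0$ as $r\to0$. Since $(r_n)$ is monotone, summation by parts yields
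\begin{equation}\label{eq:kronecker}
\Bigl|\sum_{n\le N}\Bigl(Pf_n(T^nx)-\int f_n\,d\mu\Bigr)\Bigr|
\le\sum_{\xi\ne0}\Bigl|\sum_{n\le N}\beta_\xi(r_n)e(n\,\xi\cdot\alpha)\Bigr|
\ll\sum_{\xi\ne0}\frac{|\xi|^{-D}}{\|\xi\cdot\alpha\|}.
\end{equation}
The points $\xi\cdot\alpha\in\T$ with $|\xi|\le2Q$ are at distance $\gg Q^{-\tau}$ from one another. So the terms with $Q\le|\xi|<2Q$ contribute $O(Q^{\tau-D}\log 2Q)$ to the last series, which therefore converges.

By \eqref{eq:deleted}, the series $\sum_{n\notin J}(f_n+Pf_n)\circ T^n$ converges almost everywhere. With \eqref{eq:kronecker}, this shows that $PF_N(x)-\mathcal E_N$ is bounded in $N$ for almost every $x$. Let $N_i$ be the least $N$ with $\mathcal E_N\ge i^2$, so that $\mathcal E_{N_i}=i^2+O(1)$. By \eqref{eq:variance},
\[
\sum_i\mathcal E_{N_i}^{-2}\,\|F_{N_i}-PF_{N_i}\|_2^2<\infty .
\]
Hence $F_{N_i}/\mathcal E_{N_i}\to1$ almost everywhere, and by monotonicity the same holds along all $N$. Restoring the deleted times, we get
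\[
\sum_{n\le N}f_n(T^nx)\sim\sum_{n\le N}\int f_n\,d\mu\qquad\text{for a.e.\ }x .
\]
Apply this to two cutoffs with $\one_{[0,1-\delta]}\le\varphi^-\le\one_{[0,1)}\le\varphi^+\le\one_{[0,1+\delta)}$. The ratio $\mu(B(y,r))/r^D$ has a positive limit as $r\to0$. So almost everywhere, all limit points of the quotient in Definition~\ref{def:mstp} lie between $(1-\delta)^D$ and $(1+\delta)^D$. Letting $\delta\to0$ along a sequence gives the strong MSTP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{every}]
The MSTP implies the MSTP for almost all pairs, so it forces $\alpha\in\DC(D)$ by Theorem~\ref{main}. If $D=d$, the two properties coincide, and the assertions about the strong MSTP are vacuous. Let $D>d$. By Proposition~\ref{prop:every}, we only need a shear exponent smaller than $D-1$. Lemma~\ref{lem:exponent} provides one in part (ii) and when $G^0$ is abelian. Proposition~\ref{prop:twostep} below provides one when $k=2$.
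\end{proof}

\appendix

\section{The shear exponent of $2$-step nilsystems}\label{app}

In step $2$, the skew-symmetry of the commutator improves on Lemma~\ref{lem:exponent}.

\begin{prop}\label{prop:twostep}
If $k=2$, $D>d$ and $\alpha\in\DC(D)$, then the nilsystem has shear exponent $(D-1)/2$.
\end{prop}

\begin{proof}
Let $\gamma_0,\dots,\gamma_d$ be as in the proof of Lemma~\ref{lem:exponent}, and let $\chi\in\Z^{d_2}\setminus\{0\}$. The matrix
\[
\Omega=\bigl(\chi\cdot[\gamma_i,\gamma_l]\bigr)_{0\le i,l\le d}
\]
is integral and skew-symmetric, and it has norm $O(|\chi|)$. It is non-zero because these commutators span $V_2$. Put $w=(1,\alpha)\in\R^{1+d}$. The last $d$ coordinates of $\Omega^\top w$ are the coordinates of $A_1^\top\chi$. Since $w\cdot\Omega^\top w=0$, the remaining coordinate is a fixed linear combination of them. Thus $|\Omega w|\ll|A_1^\top\chi|$.

Let $U$ be the range of $\Omega$, of dimension $2h\le d+1$. Let $\lambda_1\ge\dots\ge\lambda_h>0$ be the non-zero singular values of $\Omega$, each of which occurs twice, and put $\Pi=\lambda_1\cdots\lambda_h$. Consider the bivector $\omega=\sum_{i<l}\Omega_{il}\,e_i\wedge e_l$. Its power $\omega^{\wedge h}/h!$ spans the line $\bigwedge^{2h}U$ and has norm $\Pi$. Its coordinates are Pfaffians of submatrices of $\Omega$, hence integers. So the lattice $U\cap\Z^{1+d}$ has covolume at most $\Pi$ in $U$. By Minkowski's theorem, it contains a vector $p\ne0$ with $|p|\ll\Pi^{1/(2h)}$.

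Since $U=(\ker\Omega)^\perp$, the projection of $w$ to $U$ has norm at most $|\Omega w|/\lambda_h$. Using $\alpha\in\DC(D)$, we obtain
\[
|p|^{-D}\ll|p\cdot w|\le|p|\,|\Omega w|/\lambda_h .
\]
Put $\kappa=(D+1)/(2h)$, and note that $\kappa\ge1$. Then
\[
|\Omega w|\gg\lambda_h\Pi^{-\kappa}=\lambda_h^{1-\kappa}(\lambda_1\cdots\lambda_{h-1})^{-\kappa}\ge\lambda_1^{1-h\kappa}\gg|\chi|^{-(D-1)/2}.\qedhere
\]
\end{proof}

This argument controls $A_1$ in any step, but it does not extend to the higher levels. In the free $3$-step group on two generators, for instance, $A_2^\top\chi=\chi\cdot\alpha$ in suitable coordinates, and there is no skew-symmetry to exploit. This is the source of the gap described in Remark~\ref{rem:gap}.

\begin{question}\label{question}
Does every ergodic nilsystem of dimension $D$ whose frequency vector lies in $\DC(D)$ have the MSTP?
\end{question}

\end{document}
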